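\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{Lemma}{Lemma}
\newtheorem{Theo}[Lemma]{Theorem}
\newtheorem{Cor}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Conj}{Conjecture}

\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\PGaL}{P\Gamma L}
\DeclareMathOperator{\POm}{P\Omega}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}

\begin{document}

MSC2020 20D20, 20C15, 20D05, 20B05

\begin{center}
{\bfseries The character table determines the existence\\ and the conjugacy of Hall subgroups}
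\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
Abstract
\end{center}

We prove that, for every set $\pi$ of primes, the character table of a finite
group determines whether the group has $\pi$-Hall subgroups and whether they are
all conjugate. The proof shows that the table often determines the permutation
group induced on the simple factors of a nonabelian minimal normal subgroup.

\section*{Introduction}

Let $\pi$ be a set of primes. A subgroup of a finite group $G$ is a
{\it $\pi$-Hall subgroup} if all prime divisors of its order lie in $\pi$ and no
prime divisor of its index does. P.~Hall \cite{Hall} split the Sylow theorem into
three properties. The group $G$ satisfies

$\bullet$~$E_\pi$, if it has a $\pi$-Hall subgroup;

$\bullet$~$C_\pi$, if it has exactly one conjugacy class of $\pi$-Hall subgroups;

$\bullet$~$D_\pi$, if it satisfies $C_\pi$ and every $\pi$-subgroup lies in a
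$\pi$-Hall subgroup.

These properties are now well understood in terms of subgroup structure, see the
survey \cite{Survey}. For instance, Vdovin and Revin proved that Hall subgroups
of simple groups are pronormal \cite{Pron}, and deduced that $C_\pi$ passes to
overgroups of $\pi$-Hall subgroups \cite{Pron2}.

Brauer \cite[Problem~12]{Brauer} asked what the character table says about Sylow
subgroups. For Hall subgroups the first questions of this kind are whether the
table knows that they exist, and whether it knows that they are conjugate. The
closest earlier results say that the table determines

$\bullet$~the chief factors (Kimmerle, Lyons, Sandling, and Teague \cite{KLST});

$\bullet$~consequently the property $D_\pi$, which depends only on the
composition factors \cite[Theorem~7.7]{RV06};

$\bullet$~the existence of nilpotent, and of abelian, $\pi$-Hall subgroups
(Kimmerle and Sandling \cite{KS}; explicit criteria are given in \cite{Nilp}).

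Neither $E_\pi$ nor $C_\pi$ depends only on the composition factors. For example,
$\PSL_2(7)\times 2$ has a $\{2,3\}$-Hall subgroup and $\PGL_2(7)$ does not. As far
as we know, both questions have remained open. We answer them for all groups and
all sets of primes.

\begin{Theo}\label{main}
Let $G$ and $G^*$ be finite groups with the same character table, and let $\pi$
be a set of primes. Then each of the properties $E_\pi$, $C_\pi$, $D_\pi$ holds in
$G$ if and only if it holds in $G^*$.
\end{Theo}

Power maps are not regarded as a part of the table. The statement about $D_\pi$
is the known one mentioned above.

\begin{Cor}\label{solv}
The character table determines whether a finite group has a solvable $\pi$-Hall
subgroup. This property, as well as $E_\pi$ and $C_\pi$, is also determined by the
integral group ring.
\end{Cor}

The main difficulty is $C_\pi$. It depends on how a Hall subgroup permutes the
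simple factors of a chief factor, and the permutation group involved need not be
determined by its own character table. It turns out that the table of the whole
group contains much more information about this permutation group.

\begin{Theo}\label{perm}
Let $G$ and $G^*$ be finite groups with the same character table, and let $N$ and
$N^*$ be corresponding nonabelian minimal normal subgroups. Let $P$ and $P^*$ be
the permutation groups induced by $G$ and $G^*$ on the simple factors of $N$ and
$N^*$. For a simple factor $S$ of $N$, let $c$ be the number of orbits of $N_G(S)$
on the elements of $S$. If $c\geq 10$ and $P$ has no composition factor $\Alt_m$
with $m>c-5$, then $P$ and $P^*$ are permutation isomorphic.
\end{Theo}

\begin{Cor}\label{wreath}
Let $S$ be a nonabelian simple group with $\Out(S)=1$ and with $c\geq10$ conjugacy
classes. Let $P$ be a transitive group with no composition factor $\Alt_m$,
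$m>c-5$. Then $S\wr P$ is determined up to isomorphism by its character table. In
particular, every finite group is a quotient of a group that is determined by its
character table.
\end{Cor}

The proofs depend on the classification of finite simple groups through the
results quoted in Section~1.

\section{Notation and preliminary results}

All groups are finite. If $S\leq G$, then $\Aut_G(S)=N_G(S)/C_G(S)$. We denote by
$\Lambda(G)$ the set of conjugacy classes of $\pi$-Hall subgroups of $G$. The base
field of a group of Lie type has order $q=p^e$, where $p$ is a prime. As usual,
$\PSL^+$ and $\PSL^-$ stand for linear and unitary groups.

Groups $G$ and $G^*$ {\it have the same character table} if there are bijections
between their conjugacy classes and between their irreducible complex characters
that preserve character values. We fix such bijections and speak of
{\it corresponding} classes and unions of classes.

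\begin{Lemma}\label{table} {\rm \cite[Chapters 2, 3 and Theorem 8.21]{Isaacs},
\cite{KLST}}
Let $G$ and $G^*$ have the same character table.

$(1)$~The correspondence of class sums extends to an algebra isomorphism
$\theta:Z(\mathbb{C}G)\to Z(\mathbb{C}G^*)$. The correspondence of classes
preserves sizes, inversion, and the sets of prime divisors of element orders.

$(2)$~A normal subgroup $N$ corresponds to a normal subgroup $N^*$, and $G/N$ and
$G^*/N^*$ have the same character table. If $N$ is minimal normal, then so is
$N^*$, and $N\simeq N^*$.
\end{Lemma}

The vertices of the {\it Hamming graph} $H(k,s)$ are the words of length $k$ in an
alphabet of size $s$. Two words are adjacent if they differ in exactly one
coordinate. The automorphism group of this graph is $\Sym_s\wr\Sym_k$.

\begin{Lemma}\label{egawa} {\rm \cite{Egawa}}
If $s\ne4$, then a distance-regular graph with the intersection numbers of
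$H(k,s)$ is isomorphic to $H(k,s)$.
\end{Lemma}

A partition of the domain of a permutation group is {\it distinguishing} if only
the identity stabilizes each of its cells.

\begin{Lemma}\label{seress} {\rm \cite[Theorem 2]{Seress}, \cite[Lemma 1]{Dolfi}}
Let $T$ be a primitive group of degree $m$ that does not contain $\Alt_m$.

$(1)$~If $m>17$, then $T$ has a distinguishing partition with two cells, unless
$T$ is one of $\PGaL_3(4)$, $M_{22}$, $M_{22}.2$, $M_{23}$, $M_{24}$, $\AGL_5(2)$,
of degree $21$, $22$, $22$, $23$, $24$, $32$ respectively.

$(2)$~$T$ has a distinguishing partition with at most four cells. Three cells
suffice, unless $m\leq 8$ or $(T,m)$ is $(M_{11},11)$ or $(M_{12},12)$.
\end{Lemma}

\begin{Lemma}\label{alt} {\rm \cite[Theorem 4.3]{RV06}, see also
\cite[Lemma 13]{Pron}}
Let $2,3\in\pi$ and $m\geq5$. A proper $\pi$-Hall subgroup of $\Alt_m$ is the
intersection of $\Alt_m$ with $\Sym_{m-1}$ $(m$ prime$)$, with
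$\Sym_3\times\Sym_4$ $(m=7)$, or with $\Sym_4\wr\Sym_2$ $(m=8)$. In particular,
the orbits of a $\pi$-Hall subgroup have distinct lengths, and
$\Alt_m\in E_\pi$ implies $m\leq\max\{8,t\}$ for every prime $t\notin\pi$.
\end{Lemma}

The next lemma is a form of the criteria of Revin and Vdovin \cite{Exist,Conjug}.
We derive it from their Frattini argument \cite{Frattini}: if $G\in E_\pi$ and
$N\trianglelefteq G$, then $G$ fixes a member of $\Lambda(N)$.

\begin{Lemma}\label{crit}
Let $N$ be a minimal normal subgroup of $G$. If $N$ is abelian, then each of
$E_\pi$, $C_\pi$ holds in $G$ if and only if it holds in $G/N$. Let $N$ be the
direct product of nonabelian simple groups $S_\omega$, $\omega\in\Omega$, and let
$S$ be one of them.

$(1)$~$G\in E_\pi$ if and only if $G/N\in E_\pi$ and $\Aut_G(S)$ fixes a member of
$\Lambda(S)$.

$(2)$~$G\in C_\pi$ if and only if $G\in E_\pi$, $G/N\in C_\pi$, and, for a
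$\pi$-Hall subgroup $H/N$ of $G/N$ and every $\omega\in\Omega$, the stabilizer
$H_\omega$ fixes exactly one member of $\Lambda(S_\omega)$.

In particular, $C_\pi$ passes to quotients.
\end{Lemma}

\begin{proof}
Every $\pi$-Hall subgroup $Y$ of $G$ lies in the preimage $H=YN$ of a $\pi$-Hall
subgroup of $G/N$, and $H$ fixes the class of $Y\cap N$ in $\Lambda(N)$.
Conversely, let $H/N$ be a $\pi$-Hall subgroup of $G/N$ that fixes the class of a
$\pi$-Hall subgroup $X$ of $N$. Then $H=NN_H(X)$, and $N_H(X)$ is a
$\pi$-separable subgroup of $\pi'$-index. Its $\pi$-Hall subgroups exist, are
conjugate, and meet $N$ in $X$. Thus $\Lambda(H)$ is in bijection with the set of
$H$-fixed members of $\Lambda(N)$. This settles the abelian case, where
$|\Lambda(N)|=1$.

In the nonabelian case $\Lambda(N)=\prod_\omega\Lambda(S_\omega)$. A member fixed
by a subgroup $L$ is given by choosing an $L_\omega$-fixed member of
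$\Lambda(S_\omega)$ for one $\omega$ in each $L$-orbit. Together with
\cite{Frattini} this proves (1).

Let $G\in E_\pi$ and let $\lambda\in\Lambda(N)$ be fixed by $G$. Every $\pi$-Hall
subgroup of $G/N$ is the image of a $\pi$-Hall subgroup of $G$ whose intersection
with $N$ lies in $\lambda$. No such subgroup is conjugate to one whose intersection
with $N$ lies in another class. This proves (2).
\end{proof}

For example, let $\pi=\{2,3\}$ and $S=\GL_5(2)$. The set $\Lambda(S)$ consists of
three classes of flag stabilizers, and the inverse-transpose map $\iota$ fixes one
of them. Extend $S^5$ by a cyclic or a dihedral group of order $10$ that permutes
the factors transitively, with involutions also applying $\iota$ to every
coordinate. The two extensions have the same chief factors and the same group
$\Aut_G(S)$. By Lemma~\ref{crit}, only the first satisfies $C_\pi$.

We now extract from the classification of Hall subgroups of simple groups the
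action of $\Aut(S)$ on $\Lambda(S)$. For a group $S$ of Lie type let $\R(S)$ be the
set of its classes of regular unipotent elements. In good characteristic the group
of outer diagonal automorphisms acts regularly on $\R(S)$, and the standard field
and graph automorphisms fix one of its members.

\begin{Lemma}\label{classes}
Let $S$ be a nonabelian simple group such that $\Aut(S)$ acts nontrivially on
$\Lambda=\Lambda(S)$. Then $2,3\in\pi$, the group $S$ is of Lie type, and one of
the following holds.

$(1)$~$p\in\pi$, $S=\PSL_d(q)$, $d\geq3$, and the kernel of the action is
$\PGaL_d(q)$. If $\Aut(S)$ fixes a member of $\Lambda$, then $d=5$, $p=2$, $e$ is
odd, and $5\notin\pi$.

$(2)$~$p\notin\pi$, $S$ is one of $\PSp_{2d}(q)$ $(d\geq1)$, $\Omega_7(q)$,
$\Omega_9(q)$, $\POm^-_{12}(q)$, $\POm^+_8(q)$, and every nontrivial
$\Aut(S)$-orbit on $\Lambda$ is isomorphic to $\R(S)$. In the last case
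$|\Lambda|=|\R(S)|=4$, and in the others $|\R(S)|=2$. If $S=\PSL_2(q)$ and
$|\Lambda|\geq3$, then $q\geq23$.

$(3)$~$p\notin\pi$, $S=\PSL^\pm_4(q)$, and $\Lambda$ is isomorphic as an
$\Aut(S)$-set to the pair of unipotent classes of Jordan type $(2,2)$.
\end{Lemma}

\begin{proof}
If $2\notin\pi$ or $3\notin\pi$, then a proper $\pi$-Hall subgroup has a Sylow
series (see \cite[Lemma~11]{Pron}), so it is conjugate to its automorphic images
by \cite[Theorem~A1]{Hall}. Hence $2,3\in\pi$. Alternating groups are excluded by
Lemma~\ref{alt}. Among the sporadic groups and the Tits group, only $M_{22}$ has
both an outer automorphism and a proper $\pi$-Hall subgroup (see
\cite[Lemma~14]{Pron}), and its subgroups $2^4{:}\Alt_6$ form one class.

Let $p\in\pi$. By \cite{Revin} (see also \cite[\S8]{Survey}), a proper $\pi$-Hall
subgroup lies in a Borel subgroup, or is the stabilizer of a singular point in an
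orthogonal group other than $\POm_8^+(q)$, or is a parabolic subgroup of
$\PSL_d(q)$. The first two kinds give invariant classes. In the last case $\Lambda$
consists of the stabilizers of subspaces of dimensions $i$ and $d-i$ for one
value of $i$, or $d=5$ and $\Lambda$ consists of the stabilizers of flags with
factors of dimensions $1,2,2$ in some order. Only in the second case can a fixed
class and a moved class both occur. The index is then divisible by
$(q^2+1)(q^2+q+1)$ and is prime to $6$. So $q$ is an odd power of $2$, and $5$
divides the index. This gives (1).

Let $p\notin\pi$. We use \cite{Number}. For exceptional groups $|\Lambda|\leq1$ by
\cite[\S7]{Number}.

By \cite[Lemma~3.1]{Number}, the $\pi$-Hall subgroups of $\PSL_2(q)$ form at most
one class of dihedral groups, together with at most one of the following: a class
of groups $\Alt_4$, two classes of groups $\Sym_4$, two classes of groups $\Alt_5$.
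If there are three classes, then $24$ or $60$ divides $q\pm1$, so $q\geq23$. The
field automorphism $\varphi$ of order $e$ fixes every class. This is clear for odd
$e$. For even $e$ the group $\Alt_5$ has even index, and
$\Sym_4\leq\PGL_2(p)\leq\PSL_2(q)$.

By \cite[Lemma~4.4]{Number}, every $\pi$-Hall subgroup of
$\operatorname{Sp}_{2d}(q)$ is conjugate into $\SL_2(q)\wr\Sym_d$. The first
paragraph of the proof of Lemma~\ref{crit}, applied to the base group, shows that
$\varphi$ fixes all classes of $\pi$-Hall subgroups of this wreath product. So for
$S=\PSp_{2d}(q)$ the subgroup $S\langle\varphi\rangle$ of index $2$ in $\Aut(S)$ is
the kernel of the action on both $\Lambda$ and $\R(S)$.

In the other classical groups, the lists in \cite[Lemmas~4.3 and~6.7]{Number}
describe a $\pi$-Hall subgroup by a decomposition of the natural module and by the
groups induced on the summands. This description is preserved by automorphisms,
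and it determines a single class, with the following exceptions. In all of them
$q\equiv\pm3\pmod8$, so $e$ is odd.

(a)~Two classes of subgroups $\Omega_7(2)$ in $\Omega_7(q)$, or of subgroups
$2.\Omega_8^+(2).2$ in $\Omega_9(q)$. Here $\Out(S)$ has only one subgroup of
index~$2$, so (2) holds.

(b)~Four classes of subgroups $\Omega^+_8(2)$ in $\POm_8^+(q)$, which make up
$\Lambda$. The factor $\Sym_4$ of $\Out(S)=\Sym_4\times\langle\varphi\rangle$ acts
naturally on both $\Lambda$ and $\R(S)$. Since $\varphi$ centralizes it, $\varphi$
acts trivially on both sets, and (2) holds.

(c)~Two classes in $\POm_{12}^-(q)$, for which the natural module has orthogonal
summands of dimensions $8$, $3$, $1$. They differ in the discriminant of the
one-dimensional summand. So do the two regular unipotent classes, of Jordan type
$(11,1)$. Both pairs are fixed by isometries and interchanged by a similarity with
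nonsquare multiplier, so (2) holds.

(d)~Two classes of subgroups $2^4.\Alt_6$ in $\PSL^\pm_4(q)\simeq\POm_6^\pm(q)$,
which make up $\Lambda$. These subgroups are monomial in an orthogonal basis of
vectors of equal norm, and the classes differ in the square class of the norm.
Jordan type $(2,2)$ becomes $(3,1,1,1)$ on the orthogonal module, and its two
classes differ in the discriminant of the block of size $3$. As in (c), the two
actions agree, and (3) holds.
\end{proof}

\section{Proof of Theorem~\ref{perm}}

In this section and the next we say that $(\star)$ {\it holds} if

(a)~$G$ and $G^*$ have the same character table;

(b)~$N=\prod_{\omega\in\Omega}S_\omega$ and $N^*=\prod_{\omega\in\Omega^*}S^*_\omega$
are corresponding minimal normal subgroups, each a direct product of $k$ copies of
a nonabelian simple group $S$;

(c)~$S$ is identified with one factor of $N$ and one factor of $N^*$, and
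$A=\Aut_G(S)$, $A^*=\Aut_{G^*}(S)$;

(d)~$c$ is the number of orbits of $A$ on $S$.

The {\it weight} of an element of $N$ or $N^*$ is the number of its nontrivial
coordinates. We write $\widehat{Y}$ for the sum of the elements of a set $Y$ in the
group algebra.

\begin{Lemma}\label{weight}
If $(\star)$ holds, then corresponding classes in $N$ and $N^*$ have the same
weight.
\end{Lemma}

\begin{proof}
Let $W_j$ be the set of elements of weight $j$ in $N$, and let $W_j'\subseteq N^*$
be the corresponding union of classes. The Cayley graph of $N$ with respect to
$W_1$ is $H(k,|S|)$, and $W_j$ is the sphere of radius $j$ about $1$. Its
intersection numbers express $\widehat W_1\widehat W_j$ in terms of
$\widehat W_{j-1}$, $\widehat W_j$, $\widehat W_{j+1}$. Applying $\theta$, we see
that the Cayley graph $\Gamma$ of $N^*$ with respect to $W'_1$ has spheres $W_j'$
and is distance-regular with the same intersection numbers. By Lemma~\ref{egawa}
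we may identify $\Gamma$ with $H(k,|S|)$.

Since $W_1'$ is a normal subset, both left and right translations of $N^*$ are
automorphisms of $\Gamma$. A translation $t$ commutes with a transitive group of
automorphisms, so the distance from $v$ to $v^t$ does not depend on the word $v$.
Suppose that the image of $t$ in $\Sym_k$ moves the coordinate $i$. Vary the letter
$v_i$ and keep the other letters fixed. Exactly two of the $k$ comparisons between
$v$ and $v^t$ involve $v_i$, and each gives equality for exactly one value of
$v_i$. As $|S|>2$, the distance is not constant, a contradiction.

Hence, for each $i$, the partition of $\Gamma$ into lines in direction $i$ is
invariant under left and right translations. So it consists of the cosets of a
normal subgroup of $N^*$ of order $|S|$, that is, of a simple factor. Therefore
$W_1'$ is the set of elements of weight $1$, and $W_j'$ is the set of elements of
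weight~$j$.
\end{proof}

Call the $c$ classes of $G$ in $N$ of weight at most $1$ {\it colors}. By
Lemma~\ref{weight} we may use the same colors for $G^*$. The elements of $S$ of
color $a$ form an $A$-orbit on one side and an $A^*$-orbit on the other, and these
orbits have the same size $s_a$. The {\it coloring} of $x\in N$ is the map that
assigns to $\omega\in\Omega$ the color of $x_\omega$. A {\it move $b\to a$}
replaces one coordinate of color $b$ by an element of color $a$ in the same factor.
We allow $a=b$.

\begin{Lemma}\label{moves}
Assume that $(\star)$ holds, and let $x\in N$ and $x^*\in N^*$ lie in corresponding
classes.

$(1)$~Each color occurs equally often in $x$ and $x^*$.

$(2)$~If $y$ is obtained from $x$ by a move $b\to a$, then some move $b\to a$ takes
$x^*$ into the class corresponding to that of $y$.
\end{Lemma}

\begin{proof}
(1)~For a nonidentity color $a$, the number of coordinates of color $a$ in $x$ is
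the number of elements $z$ of the class $a$ such that $xz^{-1}$ has smaller weight
than $x$. By Lemma~\ref{weight}, this number is determined by the structure
constants, which $\theta$ preserves.

(2)~Define a linear operator $l^\omega_{ab}$ on $\mathbb{C}N$ as follows. If
$x_\omega$ has color $b$, it sends $x$ to the average of the $s_a$ elements obtained
by a move $b\to a$ at $\omega$. Otherwise it sends $x$ to $0$. For fixed $\omega$
these operators multiply as matrix units, and for different $\omega$ they commute.
The operators $L_{ab}=\sum_\omega l^\omega_{ab}$ commute with conjugation by $G$.
So they act on the span of the sums of $G$-classes in $N$. Define them for $G^*$ in
the same way.

Multiplication by $k+\widehat W_1=\sum_\omega\widehat S_\omega$ is the operator
$\sum_{a,b}s_aL_{ab}$, so $\theta$ commutes with this operator. By (1), $\theta$
preserves the grading by the numbers of coordinates of each color. The operators
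$L_{ab}$ with $a\ne b$ shift this grading by distinct nonzero vectors. Hence
$\theta$ commutes with each of them and with $\sum_as_aL_{aa}$. Since
$$
L_{aa}-L_{bb}=L_{ab}L_{ba}-L_{ba}L_{ab},
$$
it commutes with every $L_{aa}$ as well. Finally, a class occurs in
$L_{ab}\widehat{x^G}$ if and only if it can be reached from $x$ by a move $b\to a$.
\end{proof}

We now put this information in a form that does not mention $N$. A {\it cover} is a
triple $\X=(P,\Omega,\Delta)$, where a group $P$ acts transitively on $\Omega$ and
on $\Delta$, together with a $P$-map $\Delta\to\Omega$, $\delta\mapsto\bar\delta$.
We require that $P_\omega$ induce a solvable group on the fiber $\Delta_\omega$.
The cover is {\it faithful} if $P$ is faithful on $\Omega$. If
$M\trianglelefteq P$, then passing to $M$-orbits gives a cover
$\X/M=(P/M,\Omega/M,\Delta/M)$.

Consider colorings $f:\Omega\to\{0,1,\dots,n\}$ and pairs $(f,\delta)$ with
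$\delta\in\Delta$. Covers $\X$ and $\X^*=(P^*,\Omega^*,\Delta^*)$ are
{\it $n$-equivalent} if there is a bijection between their orbits on colorings and
a bijection between their orbits on pairs with the following properties. Here
$\sim$ means that two objects lie in corresponding orbits.

(E1)~If $f\sim f^*$, then the orbits of $f$ and $f^*$ have the same length, and
each color occurs equally often in $f$ and $f^*$.

(E2)~If $(f,\delta)\sim(f^*,\delta^*)$, then $f\sim f^*$ and
$f(\bar\delta)=f^*(\bar\delta^*)$.

(E3)~Both relations persist if a color $b$ is replaced everywhere in $f$ and $f^*$
by a color $a$.

Let $K$ and $K^*$ be the kernels of the actions on $\Omega$ and $\Omega^*$. They
fix all colorings, so an $n$-equivalence of $\X$ and $\X^*$ is also an
$n$-equivalence of the faithful covers $\X/K$ and $\X^*/K^*$.

Assume that $(\star)$ holds and let $\mu$ be a nonidentity color. Let $\Delta$ be
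the set of those conjugacy classes of the groups $S_\omega$ that have color $\mu$.
Since $\Out(S)$ is solvable, $\X_\mu=(G/N,\Omega,\Delta)$ is a cover. Define
$\X^*_\mu$ in the same way.

\begin{Lemma}\label{equiv}
The covers $\X_\mu$ and $\X_\mu^*$ are $(c-2)$-equivalent.
\end{Lemma}

\begin{proof}
Number the colors other than $\mu$ by $0,\dots,c-2$. Two elements of $N$ have the
same coloring if and only if they are joined by moves of the form $a\to a$. So
Lemma~\ref{moves}, applied in both directions, gives a bijection between the orbits
on colorings. The number of elements with coloring $f$ is
$\prod_\omega s_{f(\omega)}$, and corresponding classes have equal sizes. This
gives (E1).

Now consider the elements of $N$ with exactly one coordinate of color $\mu$. Such
an element determines a class $\delta\in\Delta$ and a coloring of
$\Omega\setminus\{\bar\delta\}$. Two elements determine the same data if and only
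if they are joined by conjugation in $N$ and moves $a\to a$ with $a\ne\mu$. So
Lemma~\ref{moves} gives a bijection between the orbits on these data. A pair
$(f,\delta)$ consists of such data and the color $f(\bar\delta)$. Keeping this
color unchanged, we obtain a bijection between the orbits on pairs.

The move $\mu\to f(\bar\delta)$ proves (E2). Applying moves $b\to a$ until the
color $b$ disappears proves (E3).
\end{proof}

We write $f[\omega\mapsto a]$ for the coloring obtained from $f$ by giving $\omega$
the color $a$. A {\it path} is a sequence of colorings in which consecutive terms
differ at one point. For a permutation group $P$, consider the colorings with
colors from $\{1,\dots,n\}$ and with trivial stabilizer. Paths inside this set
divide it into components. We call $P$ {\it $n$-flexible} if some component is
$P$-invariant.

\begin{Lemma}\label{recon}
Let $\X$ and $\X^*$ be $n$-equivalent faithful covers. If $P$ is $n$-flexible on
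$\Omega$, then $\X\simeq\X^*$.
\end{Lemma}

\begin{proof}
Let $\mathcal{B}$ be an invariant component. Take $f\in\mathcal{B}$ and
$f^*\sim f$. Note that the color $0$ occurs in neither of them.

Fix a color $a\neq 0$. Consider the orbits of colorings that use $0$ exactly once
and fall into the orbit of $f$ when $0$ is replaced by $a$. They are in bijection
with the orbits of the stabilizer of $f$ on $f^{-1}(a)$, that is, with the points
of $f^{-1}(a)$. By (E1) and (E3), the stabilizer of $f^*$ has the same number of
orbits on the set $(f^*)^{-1}(a)$, which has the same size. Hence the stabilizer of
$f^*$ is trivial, and there is a unique bijection $\tau:\Omega\to\Omega^*$ with
$$
f^*(\tau\omega)=f(\omega),\qquad f[\omega\mapsto0]\sim f^*[\tau\omega\mapsto0].
$$
By (E2) and the triviality of both stabilizers, there is also a unique bijection
$\sigma:\Delta\to\Delta^*$ with $(f,\delta)\sim(f^*,\sigma\delta)$. We claim that
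\begin{equation}\label{two}
(f[\omega\mapsto0],\delta)\sim(f^*[\tau\omega\mapsto0],\sigma\delta)
\quad\text{for all }\omega\in\Omega,\ \delta\in\Delta.
\end{equation}
Indeed, let the left side correspond to $(g^*,\delta^*)$. By (E2) and (E3), after
applying an element of $P^*$ we may assume that replacing $0$ by $f(\omega)$ turns
$g^*$ into $f^*$. Then $(f,\delta)\sim(f^*,\delta^*)$, so $\delta^*=\sigma\delta$.
Also $f[\omega\mapsto0]\sim g^*$, so $g^*=f^*[\tau\omega\mapsto0]$.

Taking $\omega=\bar\delta$ in \eqref{two} and using (E2), we see that
$\sigma\delta$ lies over $\tau\bar\delta$. In particular, $\sigma$ determines
$\tau$. Identify $\Delta^*$ with $\Delta$ and $\Omega^*$ with $\Omega$ by these
maps, so that $f^*=f$.

Let $g=f[\omega\mapsto b]\in\mathcal{B}$. Replacing $0$ by $b$ in \eqref{two} gives
\begin{equation}\label{same}
(g,\delta)\sim(g,\delta)\quad\text{for all }\delta\in\Delta.
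\end{equation}
Thus the maps $\sigma$ and $\tau$ built from $g\sim g$ are again the identity maps,
and the argument can be repeated with $g$ in place of $f$. Since $\mathcal{B}$ is
connected, \eqref{same} holds for all $g\in\mathcal{B}$.

Let $x\in P$. Both $f$ and $f^x$ lie in $\mathcal{B}$. By \eqref{same}, for every
$\delta$ there is $y\in P^*$ with $(f^x,\delta^x)=(f^y,\delta^y)$. The equality
$f^x=f^y$ determines $y$, so $y$ does not depend on $\delta$. Hence $P\leq P^*$ in
$\Sym(\Delta)$. By (E1), $|P|=|P^*|$.
\end{proof}

It remains to prove flexibility. Colorings with trivial stabilizer are
traditionally built by induction on block systems, see \cite{Gluck,Dolfi}. We use
the same induction, but we also have to join the colorings by paths. For $n\geq8$
put
$$
n'=\binom{n-1}{2},
$$
and note that $n'>n$.

\begin{Lemma}\label{local}
Let $n\geq8$ and let $T$ be a primitive group of degree $m\geq2$. If
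$T\geq\Alt_m$, assume that $m\leq n-3$. Then there are $n'$ regular $T$-orbits of
colorings with colors from $\{1,\dots,n-1\}$ with the following property. Any two
members of their union are joined by a path whose inner terms have colors from
$\{1,\dots,n\}$, use the color $n$, and have trivial stabilizer.
\end{Lemma}

\begin{proof}
We first find a distinguishing partition $\F$ and a generating set of $T$ such
that, for each generator $x$, one of the following holds:

(i)~the common refinement of $\F$ and $\F^x$ has at most $n$ cells;

(ii)~$\F$ has three cells, and the common refinement has nine cells, one of which
is a single point.

Unless stated otherwise, the generating set is $T$ itself. If $T\geq\Alt_m$, take
the partition into points. Otherwise apply Lemma~\ref{seress}. A distinguishing
partition is suitable if it has two cells, or three cells and $m\leq17$, or four
cells and $m\leq8$. Eight groups remain.

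For $\PGaL_3(4)$, take a distinguishing partition with two cells for the subgroup
$\PGL_3(4)$ of index $2$, and split off one suitable point. For $M_{22}$,
$M_{22}.2$, $\AGL_5(2)$, $M_{23}$, $M_{24}$, let $t=1,1,1,2,3$ respectively. The
stabilizer of $t$ points is primitive on the remaining points, and it is not an
exception in Lemma~\ref{seress}(1). So we may take $t$ single points and two
further cells. For $M_{11}$ and $M_{12}$, take $t=4$ and $t=5$ single points
respectively, and one further cell.

If at most two points have been split off, then the common refinement has at most
$8$ cells. If $t\geq3$, then $T$ is $t$-transitive, and so it is generated by the
elements that fix $t-1$ of the chosen points. For these elements the common
refinement again has at most $8$ cells.

Let $j$ be the number of cells of $\F$. Call a coloring {\it plain} if it gives the
cells of some translate of $\F$ distinct colors less than $n$. Call it {\it marked}
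if it gives them distinct colors one of which is $n$. There are at least
$\binom{n-1}{j}$ orbits of plain colorings, and this is at least $n'$ when
$2\leq j\leq n-3$. The only other case is $T=M_{12}$, $n=8$. There the color of the
large cell and the set of the other five colors distinguish $42>n'$ orbits. So it
suffices to join any two plain colorings by a path of the required kind. In every
coloring below, the partition into color classes refines a translate of $\F$, so
all stabilizers are trivial.

A plain coloring is joined to every marked coloring with the same partition. First
give the appropriate cell the color $n$, point by point. Then recolor the other
cells one at a time, each time with an unused color. Since $j-1<n-1$, every
injective assignment of colors to these cells can be reached in this way.

Next, let $x$ be a generator and $y\in T$. A marked coloring with partition $\F^y$
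is joined to some marked coloring with partition $\F^{xy}$. In case (i), split the
cells point by point, using new colors, until the common refinement is reached.
Then merge its cells into those of $\F^{xy}$, keeping the color $n$. In case (ii),
let $\{z\}$ be a cell of the refinement. During the splitting leave $z$ attached to
another part of its old cell, so that only $8$ colors are needed. Then give $z$ the
color of another part of its new cell, and merge as before.

Every translate of $\F$ is reached from every other by such steps. This completes
the proof.
\end{proof}

Let $P$ be a transitive permutation group and let $\Sigma$ be a system of minimal
blocks of size $m>1$. We allow $\Sigma$ to consist of a single block. Call $\Sigma$
{\it $n$-exceptional} if $m>n-3$, the stabilizer of a block induces at least
$\Alt_m$ on it, and the kernel of the action on $\Sigma$ is nontrivial. For
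$n\geq8$ this kernel then induces at least $\Alt_m$ on each block, so $\Alt_m$ is a
composition factor of $P$.

\begin{Lemma}\label{flex}
Let $n\geq8$ and let $P$ be a transitive permutation group on $\Omega$ with no
composition factor $\Alt_m$, $m>n'-3$. Suppose that $|\Omega|=1$, or that $P$ has a
system $\Sigma$ of minimal blocks that is not $n$-exceptional. Then $P$ is
$n$-flexible.
\end{Lemma}

\begin{proof}
We use induction on $|\Omega|$, for all $n$ at once. The case $|\Omega|=1$ is
trivial. Let $K$ be the kernel of the action on $\Sigma$, and let $T$ be the
primitive group induced on a block $B$. The group $P/K$ on $\Sigma$ has no
$n'$-exceptional systems, so it is $n'$-flexible by induction. Let $\mathcal{B}'$
be an invariant component for it.

If $K\neq1$, take the orbits $O_1,\dots,O_{n'}$ of colorings of $B$ given by
Lemma~\ref{local}. If $K=1$, we drop the condition on stabilizers in $T$, and take
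one orbit using each pair of colors less than $n$. The paths are then obvious:
give one point the color $n$, recolor the other points, and finally recolor that
point. Since $O_i$ is $T$-invariant, $P$ transports it unambiguously to every
block. We say that the resulting colorings of blocks have {\it type} $i$.

Let $\mathcal{B}$ be the set of colorings of $\Omega$ in which every block has a
type and the types form a member of $\mathcal{B}'$. This set is nonempty and
$P$-invariant. The stabilizer of $f\in\mathcal{B}$ lies in $K$. If $K\ne1$, it also
acts trivially on each block. So it is trivial in both cases.

Let $f,g\in\mathcal{B}$ differ on one block only, and join them by the chosen path
inside this block. In an inner term of the path, no other block uses the color
$n$. So the stabilizer of this term fixes the block and preserves the types of all
other blocks. Therefore it preserves the coloring of $\Sigma$ by the types of $f$.
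Hence it lies in $K$, and it is trivial as before. Since $\mathcal{B}'$ is
connected, $\mathcal{B}$ lies in a single component, which is therefore
$P$-invariant.
\end{proof}

We can now prove Theorem~\ref{perm}. Put $n=c-2\geq8$. The group $P$ has no
composition factor $\Alt_m$ with $m>n-3$, so it is $n$-flexible by
Lemma~\ref{flex}. Choose any nonidentity color $\mu$. By Lemmas~\ref{equiv}
and~\ref{recon}, the quotients of $\X_\mu$ and $\X_\mu^*$ by the kernels on
$\Omega$ and $\Omega^*$ are isomorphic. In particular, $P$ and $P^*$ are
permutation isomorphic.\qed

\begin{proof}[Proof of Corollary~\ref{wreath}]
Let $G^*$ have the same character table as $S\wr P$. The base group $N=S^k$ is the
only minimal normal subgroup of $S\wr P$, so $N^*$ is the only one of $G^*$. Hence
$G^*$ lies between $S^k$ and $\Aut(S^k)=S\wr\Sym_k$, that is, $G^*\simeq S\wr P^*$.
Now apply Theorem~\ref{perm}. For the last assertion, take any group $P$ in its
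regular action and $S=\operatorname{Sp}_{2d}(2)$ with $d$ large.
\end{proof}

\section{Proof of Theorem~\ref{main}}

The groups $A$ and $A^*$ in $(\star)$ are known to us only through their orbits on
$S$. The first lemma shows that this is enough for $E_\pi$.

\begin{Lemma}\label{fixed}
If $(\star)$ holds, then $A$ and $A^*$ fix the same number of members of
$\Lambda(S)$. In case $(2)$ of Lemma~{\rm\ref{classes}}, the $A$-orbits on $\R(S)$
correspond to $A^*$-orbits on $\R(S)$ of the same lengths.
\end{Lemma}

\begin{proof}
By Lemmas~\ref{table} and~\ref{weight}, the correspondence between the $A$-orbits
and the $A^*$-orbits on $S$ preserves sizes, inversion, and the sets of prime
divisors of element orders. We may assume that $S$ is as in Lemma~\ref{classes}.

In case (1) it suffices to recognize whether $A\leq\PGaL_d(q)$. Let $r\ne3$ be a
prime divisor of $p^2+p+1$. Then $r\geq7$, and $p$ has odd order modulo every power
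of $r$. We claim that $A\not\leq\PGaL_d(q)$ if and only if all $A$-orbits of
$r$-elements are closed under inversion.

On the semisimple classes of $S$, diagonal automorphisms act trivially, the
standard field automorphism acts as $x\mapsto x^p$, and the graph automorphism acts
as $x\mapsto x^{-1}$. So an element outside $\PGaL_d(q)$ acts as
$x\mapsto x^{-p^i}$, and an odd power of it inverts all classes of $r$-elements.
Conversely, let $x\in\SL_3(p)\leq\SL_d(q)$ have order $r$. Its eigenvalues are
$\lambda,\lambda^p,\lambda^{p^2},1,\dots,1$, and its class is fixed by
$\PGaL_d(q)$. Suppose that $x^{-1}$ is conjugate to $zx$ for a scalar $z$. If
$z\neq1$, then $r$ divides $d$; but then $1$ is the only multiple eigenvalue of $x$
and of $x^{-1}$, which forces $z=1$. So $z=1$ and $-1$ is a power of $p$ modulo
$r$, a contradiction. The claim follows.

In cases (2) and (3) we have $q\geq5$. The group $S$ has $|S|_p^2$ unipotent
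elements. Of these, $|\tilde S|/q^l$ are regular, where $\tilde S$ is the simply
connected version of $S$ and $l$ is the rank of the algebraic group
\cite[Proposition~5.1.9 and Theorem~6.6.1]{Carter}. Let $d_1,\dots,d_l$ be the
degrees of the Weyl group; each occurs at most twice. The proportion of regular
elements among the unipotent ones is at least
$$
\prod_{i=1}^l(1-q^{-d_i})\geq1-2\sum_{i\geq2}q^{-i}\geq\frac{9}{10}.
$$
The regular elements form at most four classes, all of the same size. Hence an
orbit of $p$-elements under $A$ or $A^*$ consists of regular elements if and only if
its size exceeds $|S|_p^2/5$. This proves both assertions in case (2).

In case (3), the nontrivial nonregular unipotent elements form one class of type
$(2,1,1)$, one of type $(3,1)$, and two of type $(2,2)$. So $A$ fixes both members
of $\Lambda(S)$ if it has four orbits on these elements, and fixes neither if it
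has three. The number of these orbits is the same for $A^*$.
\end{proof}

We turn to $C_\pi$. Let $2,3\in\pi$, let $\ell\in\{2,3\}$, and let
$\X=(P,\Omega,\Delta)$ be a cover with $P\in C_\pi$. Take a $\pi$-Hall subgroup $H$
of $P$. We call $\X$ {\it $\ell$-free} if, for every $\omega\in\Omega$, a Sylow
$\ell$-subgroup of $H_\omega$ has no fixed points on $\Delta_\omega$. This does not
depend on the choice of $H$.

\begin{Lemma}\label{free}
Let $2,3\in\pi$, $\ell\in\{2,3\}$, and $n\geq8$. Let $\X$ and $\X^*$ be
$n$-equivalent covers with fibers of the same size. Assume that $P$ and $P^*$
satisfy $C_\pi$ and have no composition factor $\Alt_m$ with $m>n'-3$. Then $\X$ is
$\ell$-free if and only if $\X^*$ is $\ell$-free.
\end{Lemma}

\begin{proof}
Passing from $\X$ to a quotient $\X/M$ divides the size of the fibers by an integer
$u$. Call the quotient {\it admissible} if
$$
\X\text{ is $\ell$-free}\iff \ell\text{ divides }u\text{ or }\X/M\text{ is $\ell$-free}.
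$$
A composition of admissible quotients is admissible. It suffices to find isomorphic
admissible quotients of $\X$ and $\X^*$, since the two values of $u$ are then
equal. We use quotients of two kinds.

(a)~{\it The quotient by the kernel $K$ of the action on $\Omega$ is admissible.}
Here $u$ is the length of the $K$-orbits on $\Delta$. A Sylow $\ell$-subgroup $R$ of
$H_\omega$ contains a Sylow $\ell$-subgroup of $H\cap K$, which is a Sylow subgroup
of $K$. So if $\ell$ divides $u$, then $R$ has no fixed points on $\Delta$.
Otherwise $R$ fixes a point of $\Delta_\omega$ if and only if it stabilizes a
$K$-orbit in $\Delta_\omega$.

(b)~{\it Let $\X$ be faithful and let $\Sigma$ be an $n$-exceptional system. Let
$M$ be the last term of the derived series of the kernel on $\Sigma$. Then
$\Omega/M=\Sigma$ and $\X/M$ is admissible.} Let $m\geq6$ be the size of the
blocks. The group $M$ is a subdirect product of copies of $\Alt_m$. So it is a
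direct product of such copies, and exactly one of them acts nontrivially on any
given block. Let $\omega\in B\in\Sigma$. The group $M_\omega$ is a direct product of
$\Alt_{m-1}$ and copies of $\Alt_m$. It is perfect, so it acts trivially on
$\Delta_\omega$. Hence $\Delta_\omega$ maps bijectively onto the fiber of
$\Delta/M$ over $B$, and $u=1$.

By Lemma~\ref{alt}, the orbits of $H\cap M$ on $B$ have distinct lengths. So the
stabilizer $H_B$ preserves each of them, and $H_B=(H\cap M)H_\omega$. Thus the
action of $H_B$ on the fiber over $B$ is that of $H_\omega$ on $\Delta_\omega$.
This proves (b).

We now reduce both covers, keeping them $n$-equivalent. By (a) we may make them
faithful. If $|\Omega|=1$, then they are isomorphic. Let $|\Omega|>1$.

Encode subsets by colorings with colors $0$ and $1$, and pairs of subsets by
colorings with four other colors. Then (E1) and (E3) show the following. If
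$X\sim X^*$ are subsets, then for every subset $Y$ of $\Omega$ there is $Y^*\sim Y$
with $|X\cap Y|=|X^*\cap Y^*|$, and conversely. Hence blocks correspond to blocks.
Let $B\sim B^*$ be blocks of the least size greater than $1$, and let $\Sigma$ and
$\Sigma^*$ be their systems. By the same observation, unions of members of $\Sigma$
correspond to unions of members of $\Sigma^*$. By (E3), the colorings constant on
the members of $\Sigma$ correspond to the colorings constant on the members of
$\Sigma^*$.

If $\Sigma$ or $\Sigma^*$ is not $n$-exceptional, then the covers are isomorphic by
Lemmas~\ref{flex} and~\ref{recon}. Otherwise apply (b) to both. The group $M$ fixes
every coloring $f$ that is constant on blocks. So the orbits of the pairs
$(f,\delta)$ with such $f$ are in natural bijection with the orbits of pairs for
$\X/M$. It follows that $\X/M$ and $\X^*/M^*$ are $n$-equivalent. Since
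$|\Sigma|<|\Omega|$, the process terminates.
\end{proof}

The last lemma shows that Lemma~\ref{free} applies whenever it is needed.

\begin{Lemma}\label{color}
Assume that $(\star)$ holds, $|\Lambda(S)|>1$, and $A$ fixes exactly one member of
$\Lambda(S)$. Then $2,3\in\pi$ and the following statements hold.

$(1)$~$c\geq10$, and $\Alt_m\in E_\pi$ implies $m\leq\binom{c-3}{2}-3$.

$(2)$~There are $\ell\in\{2,3\}$ and a nonidentity color $\mu$ that contains the
same number of classes of $S$ for $A$ as for $A^*$, with the following property. A
subgroup $Y$ of $A$ fixes exactly one member of $\Lambda(S)$ if and only if a Sylow
$\ell$-subgroup of $Y$ fixes no class of $S$ of color $\mu$. The same holds for
$A^*$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{fixed}, $A^*$ also fixes exactly one member. We have
$|\Lambda(S)|\geq3$, so $S$ is as in case (1) or (2) of Lemma~\ref{classes}.

In case (1), $S=\PSL_5(2^e)$ with $e$ odd, and $5\notin\pi$. The subgroup
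$\PSL_5(2)$ has elements of $13$ different orders, so $c\geq13$. By
Lemma~\ref{alt}, $\Alt_m\in E_\pi$ implies $m\leq8$. This gives (1).

The group $\Out(S)$ is cyclic of order $2e$. A subgroup $Y$ fixes exactly one
member of $\Lambda(S)$ if and only if its image in $\Out(S)$ has even order. By
Zsigmondy's theorem there is a prime $r$ modulo which $2$ has order $5e$. All
nontrivial $r$-elements of $S$ are irreducible on the natural module, so their
classes have the same size. If an automorphism acting as $x\mapsto x^{\pm2^i}$
fixes such a class, then $\pm2^i$ is a power of $2^e$ modulo $r$. As $5e$ is odd,
the sign is $+$ and $e$ divides $i$. So $\Out(S)$ acts semiregularly on these
classes. Thus (2) holds with $\ell=2$ and any color $\mu$ of nontrivial
$r$-elements.

In case (2), suppose first that $|\R(S)|=2$. Then $A$ and $A^*$ are transitive on
$\R(S)$, and $Y$ fixes exactly one member of $\Lambda(S)$ if and only if it is
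transitive on $\R(S)$. Take $\ell=2$ and let $\mu$ be the color of the regular
unipotent elements. If $|\R(S)|=4$, then $A$ and $A^*$ have orbits of lengths $1$
and $3$ on $\R(S)\simeq\Lambda(S)$. Take $\ell=3$ and let $\mu$ be the color of the
orbit of length $3$. In both cases Lemma~\ref{fixed} shows that $\mu$ has the same
description for $A^*$. This proves (2).

We check that $c\geq\max\{10,(p+3)/2\}$. The group $\tilde S$ has $q^l$ semisimple
classes \cite[Theorem~3.7.6]{Carter}. They are fixed by diagonal automorphisms, and
the number of outer diagonal automorphisms is $|Z(\tilde S)|$. Hence
$c\geq q^l/|\Out(S)|$. As $p\geq5$, this is enough if $l\geq2$. It is also enough
if $l=1$, $e\geq2$, and $q\neq25$. If $l=1$ and $q=p$, then $p\geq23$, and
$\Aut(S)$ has $(p+3)/2$ orbits on $S$. Finally, on $\PSL_2(25)$ the automorphism
group has exactly $10$ orbits: one for each of the element orders
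$1,2,3,4,5,6,12$, and three for the order $13$.

Since $p\notin\pi$, Lemma~\ref{alt} shows that $\Alt_m\in E_\pi$ implies
$$
m\leq\max\{8,p\}\leq2c-3\leq\binom{c-3}{2}-3.
$$
This proves (1).
\end{proof}

We now prove Theorem~\ref{main}. The assertion about $D_\pi$ follows from
Lemma~\ref{table} and \cite[Theorem~7.7]{RV06}. For $E_\pi$ and $C_\pi$ we use
induction on $|G|$. Let $N$ and $N^*$ be corresponding minimal normal subgroups. By
Lemma~\ref{table} they are isomorphic, and the theorem holds for $G/N$ and
$G^*/N^*$. If $N$ is abelian, then Lemma~\ref{crit} completes the proof. So assume
that $(\star)$ holds. By Lemmas~\ref{crit}(1) and~\ref{fixed}, $G\in E_\pi$ if and
only if $G^*\in E_\pi$.

Suppose that $G\in C_\pi$. Then $G^*\in E_\pi$, and both $G/N$ and $G^*/N^*$
satisfy $C_\pi$. By Lemma~\ref{crit}, $A$ fixes exactly one member of $\Lambda(S)$.
If $|\Lambda(S)|=1$, then $G^*\in C_\pi$ by Lemma~\ref{crit}(2).

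Otherwise take $\ell$ and $\mu$ from Lemma~\ref{color}. By Lemma~\ref{crit}(2), the
cover $\X_\mu$ is $\ell$-free. Composition factors of $E_\pi$-groups satisfy
$E_\pi$. So, by Lemmas~\ref{equiv} and~\ref{color}, the covers $\X_\mu$ and
$\X^*_\mu$ satisfy the hypotheses of Lemma~\ref{free} with $n=c-2$. Hence
$\X^*_\mu$ is $\ell$-free, and $G^*\in C_\pi$ by Lemma~\ref{crit}(2). The converse
follows by symmetry.\qed

\begin{proof}[Proof of Corollary~\ref{solv}]
By a theorem of Buturlakin and Khramova \cite{BK}, a group has a solvable
$\pi$-Hall subgroup if and only if it satisfies $E_{\{r,s\}}$ for all $r,s\in\pi$.
Groups with isomorphic integral group rings have the same character table
\cite[Theorem~3.17]{Isaacs}. Both assertions now follow from Theorem~\ref{main}.
\end{proof}

\section{Conclusion}

The two new parts of Theorem~\ref{main} use different amounts of information. For
$E_\pi$ it is enough to look at the classes of weight $1$ in each chief factor. For
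$C_\pi$ we need classes of all weights. The bound $c\geq10$ under which we recover
the permutation group is just sufficient, because of $\PSL_2(25)$.

Our argument does not give the exact number of classes of $\pi$-Hall subgroups.
That number also depends on the action on factors with fewer classes, such as
$\PSL_2(7)$, and on the joint action on different chief factors. The same obstacle
arises for pronormality, which holds for all Hall subgroups of simple groups
\cite{Pron} but can fail in general \cite{Pron2}. We expect the following.

\begin{Conj}
The character table of a finite group determines the number of conjugacy classes of
its $\pi$-Hall subgroups, and how many of these classes consist of pronormal
subgroups.
\end{Conj}

A natural first step would be to remove the restrictions on $c$ and on the
alternating composition factors from Theorem~\ref{perm}.

\end{document}
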